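\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,longtable}
\newcommand{\C}{\mathbb C}
\newcommand{\CM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fspin}{\mathfrak{spin}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\newtheorem{thm}{Theorem}[section]
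\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Coisotropic and hyperspherical Hamiltonian spaces for simple reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list all coisotropic BZSV quadruples for simple reductive groups, with no condition on the anomaly or on the generic stabilizer, and we decide which of them are hyperspherical. The anomaly-free part of the list contains ten quadruples, in Types $G_2$, $D_6$, $E_7$ and $E_8$, that are missing from the classification of Tang, Wan and Zhang. We find their only possible duals. We also show that, with the present definition of the anomaly, BZSV duality fails for $\Spin_{2n}$ when $n\geq5$ is odd.
\end{abstract}
\maketitle

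\section{Introduction}
Let $G$ be a connected reductive group over $\C$, with dual group $\hat G$. A \emph{BZSV quadruple} $\Delta=(G,H,\iota,S)$ consists of a homomorphism $\iota:\SL_2\to G$, a reductive subgroup $H$ centralizing its image, and a symplectic representation $S$ of $H$ (often written $\rho_H$). The diagonal torus of $\SL_2$ gives a grading $\fg=\bigoplus\fg_j$. Let $L$ be the Levi subgroup with Lie algebra $\fl=\fg_0$, let $e\in\fg_2$ be the nilpotent element of $\iota$, and put $V=\fg_1\oplus S$. This is a symplectic representation of $H$.

Ben-Zvi, Sakellaridis and Venkatesh \cite[\S3]{BSV} attach to $\Delta$ a Hamiltonian space $\CM_\Delta$, and they prove that every hyperspherical space arises in this way. As a $G$-variety,
\begin{equation}\label{N}
\CM_\Delta=G\times^HN,\qquad N=(\fh^\perp\cap\fg^e)\oplus S\cong\fl/\fh\oplus V .
\end{equation}
So its generic stabilizer $\Gamma$ is that of $H$ on $N$.

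\begin{defn}
The quadruple $\Delta$ is \emph{coisotropic} if the $G$-invariant rational functions on $\CM_\Delta$ Poisson commute. It is \emph{hyperspherical} if in addition $\Gamma$ is connected. It is \emph{anomaly-free} if $c_2(V)\equiv\beta^2\pmod2$ in $H^4(BH,\mathbb Z)$ for some $\beta\in H^2(BH,\mathbb Z)$ \cite[\S5.1]{BSV}.
\end{defn}

Anomaly-free hyperspherical quadruples of $G$ and of $\hat G$ are expected to be in duality \cite[\S5]{BSV}, so one would like to list them. Several families have been classified. The case $\iota=1$, $S=0$ is due to Kr\"amer, Brion and Mikityuk \cite{Kr,B,Mi}. Smooth affine spherical varieties were classified by Knop and Van Steirteghem \cite{KVS}. The case $H=G$ is due to Knop and Losev \cite{K,Lo}, and its duals were studied by Mao, Wan and Zhang \cite{MWZ}. Finkelberg and Ukraintsev \cite{FU} treated equivariant Slodowy slices, and Gan and Wang \cite{GW} restricted the possible $\iota$ in classical groups.

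The closest work is that of Tang, Wan and Zhang \cite{TWZ}. They give tables of anomaly-free hyperspherical quadruples for simple $G$, stated to be complete, together with conjectural duals. Here \emph{simple} means that $[\fg,\fg]$ is simple; a central torus is allowed. Their tables ignore isogenies and central tori. We use the same convention, in the following precise form.

\begin{defn}
Put $\fk=[\fh,\fh]$. The \emph{type} of $\Delta$ consists of $[\fg,\fg]$, $\iota$, $\fk$ and the sum of the nontrivial $\fk$-submodules of $S$, up to automorphisms of $[\fg,\fg]$.
\end{defn}

We write $T(U)=U\oplus U^*$ and name irreducible modules by their dimensions. Our main result removes both the anomaly condition and the connectedness condition.

\begin{thm}\label{main}
Let $[\fg,\fg]$ be simple.
\begin{enumerate}
\item A type is that of a coisotropic quadruple if and only if $(\iota,\fk)$ is a row of Tables \ref{tA}--\ref{tE} and $S$ is a symplectic submodule of one of the modules listed in that row.
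\item Such a type is that of a hyperspherical quadruple if and only if none of the following holds:
\begin{enumerate}
\item the row is marked $\dagger$;
\item $S$ contains $\Sym^3\C^2$, or $T(\Sym^2\C^n)$, or $T(\C^n)$ for $\fso_n$ with $n$ odd (including $\fso_5=\fsp_4$), or $T(7)$ for $G_2$;
\item $V$ contains the module $14$ of $\fsp_6$, and either $S$ has a summand $T(U)$ or the row is {\rm C9};
\item the row is {\rm O13}, $m$ is odd, and $S$ contains the module $T(2)$ of the first factor.
\end{enumerate}
\end{enumerate}
\end{thm}

Even under the hypotheses of \cite{TWZ}, this gives more quadruples than are listed there.

\begin{thm}\label{ten}
The types of anomaly-free hyperspherical quadruples for simple groups are those in the tables of \cite{TWZ} and exactly ten more, which are given in Table \ref{tnew}. If one of the ten quadruples of that table has a dual obeying rules {\rm(R1)} and {\rm(R2)} of \S\ref{rules}, then the dual has the type shown there.
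\end{thm}

Seven of the ten exist for semisimple $G$. For example, $E_8$ has seven anomaly-free hyperspherical quadruples rather than five; the new ones are $(E_8,\Spin_{13},2A_1,0)$ and $(E_8,\Spin_{11},A_3,0)$.

One would next like to know that the duality holds for the groups themselves, and not only for types. With the present definitions it does not.

\begin{thm}\label{counter}
Let $n\geq5$ be odd. The quadruple $\Delta=(\Spin_{2n},G_2,(2n-7,1^7),0)$ is hyperspherical and anomaly-free, and $\Gamma=\SL_2$. The dual group $\mathrm{PSO}_{2n}$ has no anomaly-free coisotropic quadruple whose $\iota$ is the minimal orbit. Hence $\Delta$ has no anomaly-free dual obeying {\rm(R1)}.
\end{thm}

Rule (R1) is part of the construction of the dual in \cite[\S4]{BSV}. The authors of \cite{BSV} describe their expectation as tentative and anticipate that the definitions may need adjusting. Theorem \ref{counter} shows that an adjustment is needed already for simple groups.

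Because Theorem \ref{main}(1) has no side conditions, it passes to arbitrary groups.

\begin{cor}\label{general}
Let $G$ be any connected reductive group. A homomorphism $\iota$ occurs in a coisotropic quadruple of $G$ if and only if its component in each simple ideal of $\fg$ occurs in Tables \ref{tA}--\ref{tE}.
\end{cor}

We do not classify $H$ and $S$ for non-simple groups, and we do not construct a duality. Both problems remain open.

\subsection{Organization of the paper}
Section \ref{strategy} sets up the method. Sections \ref{classical} and \ref{exceptional} prove Theorem \ref{main}(1) for the classical and the exceptional types. Section \ref{conn} treats connectedness and the anomaly. Section \ref{dual} concerns the dual, and Section \ref{tables} contains the tables.

\section{Our strategy}\label{strategy}
\subsection{Strategy for classifying the quadruples}
As in \cite{TWZ}, we determine $\iota$, then $H$, then $S$. Each step is reduced to a computation of generic stabilizers.

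For a Lie algebra $\fa$ put $b(\fa)=\dim\fa+\ind\fa$. If $\fa$ is reductive, then $b(\fa)=\dim\fa+\rk\fa$. Passing to a subalgebra of codimension $d$ lowers $b$ by at most $2d$. The next lemma is a form of the corank formula of Knop and Vinberg \cite{K2,V}.

\begin{lemma}\label{corank}
Let $M$ be an irreducible Hamiltonian $G$-variety and let $x\in M$ be generic. Then $c(M):=\dim M-b(\fg)+b(\fg_x)$ is nonnegative, and it vanishes if and only if $M$ is coisotropic.
\end{lemma}
\begin{proof}
Let $\mu$ be the moment map and $\xi=\mu(x)\in\fg^*\cong\fg$. The symplectic form on $(\fg x)^\perp$ has kernel $\fg_\xi x$. Its rank is therefore $\dim M-\dim\fg+\dim\fg_x-\delta$, where $\delta=\dim\fg_\xi/\fg_x$. This rank is zero exactly when $M$ is coisotropic. It remains to show that $\ind\fg_x=\rk\fg-\delta$.

Let $\fm$ be the centralizer of the semisimple part of $\xi$, let $\fz$ be its center, and let $\xi_n$ be the nilpotent part. A dense part of $\mu(M)$ lies in the Jordan class of $\xi$. Hence the image of $d\mu_x$ is $[\fg,\xi]\oplus\fa$, with $\fa\subset\fz$ of dimension $\delta$. Its annihilator is
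$$\fg_x=(\fz\cap\fa^\perp)\oplus[\fm,\fm]_{\xi_n}.$$
The index of a centralizer in a reductive Lie algebra equals the rank \cite{CM}, and the claim follows.
\end{proof}

A coisotropic symplectic module is called \emph{multiplicity-free}. This property passes to symplectic submodules and to larger acting algebras. Let $\fh'$ be the generic stabilizer of $\fh$ on $\fl/\fh$. It is reductive, since this module is orthogonal. Part (1) below is from \cite[\S3.6]{BSV}.

\begin{prop}\label{criterion}
\begin{enumerate}
\item $\Delta$ is coisotropic if and only if $L/H$ is spherical and $V$ is multiplicity-free for $\fh'$.
\item Let $W,W'$ be symplectic $\fa$-modules, and suppose that the generic stabilizer $\fa_W$ is reductive. Then $W\oplus W'$ is multiplicity-free if and only if $W$ is so for $\fa$ and $W'$ is so for $\fa_W$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{N},
\begin{equation}\label{c}
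c(\CM_\Delta)=\dim\fl-\rk\fg-2\dim\fh+\dim V+b(\operatorname{Lie}\Gamma).
\end{equation}
This is $c(T^*(L/H))+c(V)$, where $V$ is regarded as an $\fh'$-module. The first term vanishes if and only if $L/H$ is spherical \cite{K2}. The same additivity proves (2).
\end{proof}

It follows that enlarging $H$ preserves coisotropy, because it enlarges $\fh'$.

\subsubsection{Saturation}\label{saturation}
Let $\fq\subset[\fg,\fg]$ be the centralizer of $\iota$. Given a type, choose Cartan subalgebras $\ft_0$ and $\ft_S$ of the centralizers of $\fk$ in $\fq$ and in $\fsp(S)$. Let $H^\sharp\subset G_{\rm ad}\times\Sp(S)$ be the connected subgroup with Lie algebra $\fk+\ft_0+\ft_S$. For any quadruple of this type, $H^0$ maps into a conjugate of $H^\sharp$. So if the type is coisotropic, then $H^\sharp$ satisfies the conditions of Proposition \ref{criterion}(1).

Conversely, let $K\subset G_{\rm sc}$ be the connected subgroup with Lie algebra $\fk$, and suppose that $S$ is a representation of $K$. This holds throughout our tables, since $K$ is simply connected in each row that allows $S\ne0$. Embed $K\times T_0\times T_S$ in $G_{\rm sc}\times T_0\times T_S$, with $T_0$ placed diagonally. The kernel of its map to $H^\sharp$ is central in the larger group. Dividing both groups by this kernel gives a quadruple with $H=H^\sharp$. We may therefore always work with $H^\sharp$.

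We first treat $S=0$ and $\fh=\fk+\ft_0$. When the generic stabilizer is reductive, let $\fs$ be its projection to $\fk$. By Proposition \ref{criterion}(2), a module $S$ can then be added exactly when it is multiplicity-free for $\fs+\ft_S$. We call such an $S$ \emph{admissible}.

Write $S$ as an orthogonal sum of \emph{summands}. Each is either an irreducible symplectic module $U$, of \emph{cost} $\dim U$, or a module $T(U)$ with $U$ irreducible and scaled by $\ft_S$, of cost $2\dim U-2$. The following tests are of the kind used in \cite{K}.

\begin{lemma}\label{tests}
Let $W$ be a multiplicity-free module of a reductive algebra $\fa$, and let $S$ be admissible.
\begin{enumerate}
\item[(Z)] The centralizer of $\fa$ in $\fsp(W)$ is abelian. So $W$ contains no orthogonal irreducible module, no $T(U)\oplus T(U)$, and no three copies of a symplectic module.
\item[(Y)] In an orthogonal decomposition of $W$, a simple ideal of $\fa$ acts nontrivially on at most two terms.
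\item[(K)] Let $\fk_1$ be a simple ideal of $\fk$, and let $\mathfrak c$ be the centralizer of $\fs$ in $\fk_1$. If $\mathfrak c\neq0$, then $\fk_1$ acts on at most one summand of $S$. If $\mathfrak c$ is not abelian, then $\fk_1$ acts trivially on $S$.
\item[(D)] We have $\dim W\le b(\fa)$, and the total cost of $S$ is at most $b(\fs)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The centralizer in (Z) is the Lie algebra of quadratic invariants, so it is abelian. This also gives the last sentence of (K).

Let $A_i$ be the moment map of the simple ideal on the $i$-th term. If the ideal acts nontrivially there, then the values of $A_i$ span it. For $z\in\mathfrak c$ we have, up to sign,
$$\{(A_1,A_2),(A_2,A_3)\}=(A_2,[A_1,A_3]),\qquad\{(z,A_1),(A_1,A_2)\}=(A_1,[z,A_2]).$$
These brackets of invariants must vanish, which gives (Y) and the rest of (K). Finally, (D) follows from Lemma \ref{corank}.
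\end{proof}

\subsubsection{The classifications that we use}\label{known}
\emph{Spherical pairs.} For simple $\fg$, the reductive spherical subalgebras are the algebras $\fk+\ft_0$ in the rows of our tables with $\iota=1$ \cite{Kr}. The center $\ft_0$ can be omitted only for $\fsl_a+\fsl_b$ with $a\ne b$, for $\fsp_{2m}\subset\fsl_{2m+1}$, for $\fsl_n\subset\fso_{2n}$ with $n$ odd, and for $D_5\subset E_6$. In these rows $\fs\cong\fh'$; see \cite[Appendix A]{KKPS} for these stabilizers.

For a non-simple spherical pair $(\fl,\fh)$ we use the following consequences of \cite{B,Mi}.
\begin{enumerate}
\item[(B1)] If $\fl=\fm+\fm$ with $\fm$ simple and $\fh$ lies in the diagonal, then $\fh$ is the diagonal.
\item[(B2)] A simple ideal of $\fh$ projects nontrivially to at most three simple ideals of $\fl$. If there are three, it is $\fsl_2$ and all three are symplectic algebras.
\item[(B3)] If an ideal $\fsp_{2a}$ with $a\geq2$ projects nontrivially to $\fsl_{2a}$ and to a second ideal, then $a=2$ and the second ideal is $\fsp_4$.
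\end{enumerate}
The diagonal pairs and the pairs in rows A10, C9--C11 and O19 are spherical, with the stabilizers shown in the tables.

\emph{Multiplicity-free modules.} By \cite{K,Lo}, the nonzero multiplicity-free modules of a simple algebra, with scalars added and without trivial summands, are those of Table \ref{blocks}. We call them \emph{blocks}. A subscript $\alpha$ is a twist by a character of the central torus, written additively.

The table gives the generic stabilizer in the simply connected group. It also gives a basis for the weights of the central torus on the invariants of that group. For two summands, these data follow by restricting the second summand to the stabilizer of the first.

{\small
\begin{longtable}{|l|l|l|l|}
\caption{Blocks}\label{blocks}\\ \hline
algebra&block&stabilizer&characters\\ \hline
$\fsl_n$, $n\ge3$&$T(\C^n_\alpha)$&$\SL_{n-1}$&none\\
&$T(\C^n_\alpha)+T(\C^n_\beta)$&$\SL_{n-2}$&$\alpha-\beta$\\
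$\fsl_n$, $n\geq4$&$T(\wedge^2_\alpha)$&$\SL_2^{[n/2]}$&$\frac n2\alpha$ ($n$ even); none ($n$ odd)\\
&$T(\wedge^2_\alpha)+T(\C^n_\beta)$&$1$&$\frac n2\alpha$ ($n$ even); $\frac{n-1}2\alpha+\beta$ ($n$ odd)\\
$\fsl_n$, $n\geq 2$&$T(\Sym^2_\alpha)$&finite&$n\alpha$\\
$\fsl_2$&$\Sym^3$&$\mu_3$&none\\
$\fsl_6$&$20$;\quad $20+T(6_\alpha)$&$\SL_3^2$;\quad $\SL_2^2$&none\\ \hline
$\fsp_{2n}$, $n\ge1$&$\C^{2n}$;\quad $T(\C^{2n}_\alpha)$&connected;\quad $\Sp_{2n-2}$&none\\
&$\C^{2n}+T(\C^{2n}_\alpha)$&connected&$\alpha$\\
&$T(\C^{2n}_\alpha)+T(\C^{2n}_\beta)$&$\Sp_{2n-4}$&$\alpha\pm\beta$\\
$\fsp_4$&$4+T(5_\alpha)$&$1$&$2\alpha$\\
$\fsp_6$&$14$;\quad $14+6$&$\SL_3$;\quad $\SL_2$&none\\
&$14+T(6_\alpha)$&$1$&$2\alpha$\\ \hline
$\fso_n$, $n\geq4$&$T(\C^n_\alpha)$&$\Spin_{n-2}$&$2\alpha$\\
$\fso_7$;\ $\fso_9$&$T(8_\alpha)$;\quad $T(16_\alpha)$&$\SL_3$&$2\alpha$\\
$\fso_8$&$T(8_\alpha)+T(8'_\beta)$&$\SL_2$&$2\alpha,\ 2\beta$\\
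$\fso_{10}$&$T(16_\alpha)$&$\SL_4$&none\\
$\fso_{11}$;\ $\fso_{13}$&$32$;\quad $64$&$\SL_5$;\quad $\SL_3^2$&none\\
$\fso_{12}$&$32$;\quad $32+32'$&$\SL_6$;\quad $\SL_2^2$&none\\
&$32+T(12_\alpha)$&$\SL_4$&$2\alpha$\\ \hline
$G_2$&$T(7_\alpha)$&$\SL_2$&$2\alpha$\\
$E_6$&$T(27_\alpha)$&$\Spin_8$&$3\alpha$\\
$E_7$&$56$&$E_6$&none\\ \hline
\end{longtable}}

The table is read up to automorphisms and low-rank isomorphisms. We also count $T(\gamma)$, for a character $\gamma$, as a block with character $\gamma$. Note that $T(\C^{2n}_\alpha)$ with $\alpha=0$ is two copies of $\C^{2n}$.

\begin{lemma}\label{blocklemma}
Suppose that $W$ is a sum of blocks, at most one for each simple ideal and any number of the form $T(\gamma)$. Then $W$ is multiplicity-free if and only if the characters of its blocks are linearly independent. The generic stabilizer maps onto their joint kernel in the central torus. The kernel of this map is the generic stabilizer in the derived group.
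\end{lemma}
\begin{proof}
A central element preserves the generic orbits of the derived group exactly when it fixes the invariants of that group. This gives the last two statements. If there are $r$ characters and their rank is $r'$, then Lemma \ref{corank} gives $c(W)=c_0+2(r-r')$, where $c_0$ is the value with all scalars added. By the classification, $c_0=0$.
\end{proof}

Again by \cite{K,Lo}, a multiplicity-free summand on which several simple ideals act has one of two forms:
\begin{itemize}
\item $T(U_1\otimes U_2)$, with each $U_i$ a standard module of some $\fsl$ or $\fsp$;
\item $\C^{2a}\otimes U$, with $U$ the vector module of some $\fso_m$, the spin module of $\fso_7$ or $\fso_9$, or the module $7$ of $G_2$.
\end{itemize}
We call these \emph{mixed} summands. Two of them are used repeatedly. For $m\geq3$ both are multiplicity-free, with generic stabilizers
\begin{align}
\GL_1\times\SO_{m-2}&\subset\SL_2\times\SO_m&&\text{on }2\otimes\C^m,\label{so}\\
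\GL_1\times\SL_{m-2}&\subset\SL_2\times\SL_m&&\text{on }T(2\otimes\C^m).\label{sl}
\end{align}
In both cases $\GL_1$ has weights $\pm x$ on $2$, and weights $\pm x,0,\dots,0$ on $\C^m$.

\subsection{Strategy for computing the dual}\label{rules}
If $\Gamma$ is reductive, there is a Levi subgroup $L_\Delta$ with $[L_\Delta,L_\Delta]\subset\Gamma\subset L_\Delta$. We ask the following of a dual quadruple $\hat\Delta=(\hat G,\hat H,\hat\iota,\hat S)$, and we ask the same with $\Delta$ and $\hat\Delta$ exchanged:
\begin{enumerate}
\item[(R1)] $\hat\iota$ is principal in $\hat L_\Delta$;
\item[(R2)] $\rk\hat H=\rk G-\rk\Gamma$.
\end{enumerate}
Both are built into the construction of \cite[\S4]{BSV} in the polarized case, and (R1) is the general rule adopted in \cite{TWZ}. We use no other conjectural property of the duality.

\section{Classical types}\label{classical}
We take $\fsl_n$ and $\fsp_{2n}$ with $n\ge2$, and $\fso_N$ with $N\geq7$. In Type $A$ we work in $\fgl_n$.

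\subsection{Determining $\iota$}
Write the standard module as $E=\bigoplus_pM_p\otimes\C^p$, and let $E_j$ be its weight spaces.

In Type $A$ we have $\fl=\bigoplus_j\fgl(E_j)$ and $\fq=\bigoplus_p\fgl(M_p)$. In the other types, $\fl$ is the sum of $\fso(E_0)$ or $\fsp(E_0)$ and the $\fgl(E_j)$ with $j>0$, and $\fq$ is the sum of the $\fso(M_p)$ and $\fsp(M_p)$. In all cases the pair $(\fl,\fq)$ is the product of a pair for the odd parts and a pair for the even parts.

For $p$ odd and $q$ even, $\fg_1$ contains $\min(p,q)$ copies of $M_p\otimes M_q$ (of $T(M_p\otimes M_q^*)$ in Type $A$), and these terms exhaust $\fg_1$.

\begin{lemma}\label{partitions}
If $\iota$ occurs in a coisotropic quadruple, then its partition appears in Tables \ref{tA}--\ref{tO}.
\end{lemma}
\begin{proof}
We may take $S=0$ and $\fh=\fq$.

\emph{Type $A$.} Consider the parts of one parity, and suppose that at least two of them exceed $1$. Since $\fgl(E_j)$ and $\fgl(E_{-j})$ both occur, (B1) shows that the parts exceeding $1$ have a single size $p$. The ideal $\fsl(M_p)$ projects to $p$ ideals of $\fl$. By (B2), the parts of this parity are $(2^a)$ or $(3^2)$.

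If both parities occur, then (Z) forces $\min(p,q)=1$, so all odd parts equal $1$. For $(2^a,1^m)$ we have $\fh'=\ft^a+\fgl_m$, and $\fg_1$ is a sum of $a$ twists of $T(\C^m)$. By (Y), either $a\le2$ or $m\le1$.

\emph{Other types.} A sum of two or more algebras $\fso(M_p)$, or of two or more $\fsp(M_p)$, is not spherical in $\fgl(\bigoplus M_p)$. So in each parity the parts exceeding $1$ have a single size $p$.

Suppose that $M_p$ is orthogonal of dimension $r\geq2$. Then $\SO_r$ has finite generic stabilizer on the flag variety of $\GL_r$. So the other ideals of $\fq$ must be spherical in the remaining factors of $\fl$. This is impossible for $p\ge4$. For $p=3$ it requires $\fso_m\subset\fso_{m+r}$ to be spherical, where $m=\dim M_1$; hence $r=2$ and $m=0$.

Suppose that $M_p$ is symplectic of dimension $2a$. Then $\fsp_{2a}$ projects to $\lceil p/2\rceil$ ideals of $\fl$. By (B2) and (B3), either $p=2$, or $a=1$ and $p\le6$, or $(p,a)=(3,2)$ and $M_1=0$.

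Thus in Type $C$ the odd parts are $(1^{2m})$, $(3^2,1^{2m})$, $(5^2,1^{2m})$ or $(3^4)$, and the even parts are $(2k)$ or $(2^a)$. If an odd $p\geq3$ and an even $q$ both occur, then $\fh'$ acts on $M_p\otimes M_q$ through a torus. This module occurs at least twice in $\fg_1$, contrary to (Z). For $(2^a,1^{2m})$ with $m>0$, the $\fh'$-module $\fg_1$ is $a$ copies of $\C^{2m}$, so $a\le2$.

In Types $B$ and $D$ the odd parts are $(p,1^m)$ or $(3^2)$, and the even parts are $(2^{2a})$, $(4^2)$ or $(6^2)$. Suppose that an odd $p\ge3$ and an even $q$ both occur. Then $\fh'$ acts trivially on $M_p$, and it fixes a non-isotropic vector of $M_1$ if $M_1\ne0$. So $\fg_1$ contains $\min(p,q)\dim M_p$ copies of $M_q$, and one more if $M_1\neq0$. Test (Z) leaves only $(p,2^{2a})$.

For $(6^2,1^m)$, the algebra $\fh'$ acts trivially on $M_6$, so (Z) gives $m=0$. For $(2^{2a},1^m)$ we have $\fh'=\fsl_2^a+\fso_m$, and (Y) gives $a\le2$ or $m\le2$. Finally, the orbit $(4^2)$ of $\fso_8$ is equivalent to $(5,1^3)$ under triality.
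\end{proof}

\subsection{Determining $H$}
We keep $S=0$. The projection of $\fh$ to each simple ideal of $\fl$ is spherical, so it is on Kr\"amer's list.

\emph{Type $A$.} For $(k,1^m)$ with $k$ odd, the list for $\fsl_{m+1}$ gives $\fk=\fsl_m$ or $\fsp_m$. For $k$ even, $\fg_1$ is a twist of $T(\C^m)$. By (Z), $\C^m$ has no repeated $\fh'$-constituent, and this leaves the same two algebras. For $(2^m)$, $(2^m,1)$ and $(3^2)$, use (B1).

For $(2^2,1^m)$, the argument just given leaves $\fsl_m$ or $\fsp_m$ in the second factor. If it is $\fsp_m$ with $m\ge4$, the ideals $\fsl_2$ of $\fh'$ all contribute the same characters, so Lemma \ref{blocklemma} excludes it. A diagonal $\fsl_2$ for $m=2$ fails (D).

\emph{Type $C$.} For $(2k,1^{2m})$, test (Z) says that $\fh'$ fixes no vector of $\C^{2m}$. This leaves $\fsp_{2m}$ and $\fsp_{2a}+\fsp_{2b}$. For $(2^2,1^{2m})$ the second choice gives four copies of $2$ and is excluded.

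For $(3^2,1^{2m})$ and $(5^2,1^{2m})$, a proper subalgebra of $\fq$ that is spherical in $\fsp_{2m+2}$ is isomorphic to $\ft+\fsp_{2m}$. Its generic stabilizer there acts trivially on $M_p$, so it is not spherical in $\fl$. For $(2^a)$ and $(3^4)$, only $\fq$ is possible.

\emph{Types $B$ and $D$.} For $(p,1^m)$, the spherical subalgebras of $\fso_{m+1}$ that lie in $\fso_m$ give rows O2--O5.

Now let an even part $q$ occur. Then $\fh$ maps onto $\fsp(M_q)$. Indeed, the only alternative is a torus in $\fsp(M_2)=\fsl_2$; then $\fh'$ acts trivially on $M_2$, and (Z) fails. Let $\fh_2$ be the projection of $\fh$ to $\fso(M_1)=\fso_m$, with $m\geq3$, and enlarge $\fh$ to $\fsp(M_q)+\fh_2$.

The module $2\otimes\C^m$ must be multiplicity-free for $\fsl_2+\fh_2'$. By (Z) and (Y), the $\fh_2'$-module $\C^m$ has no symplectic constituent and has at most two orthogonal terms. In Kr\"amer's list this leaves
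$$\fso_m;\qquad G_2\subset\fso_7,\text{ with }7=T(3)+1;\qquad\fspin_7\subset\fso_8,\text{ with }8=T(4).$$
Test (D) excludes $G_2$ for $(4^2,1^7)$, and both proper subalgebras for $(2^4,1^m)$. A diagonal $\fh$ can occur only for $(\dim M_q,m)=(2,3),(2,4),(4,5)$. There $b(\fh')\le2,6,0$, while $\dim\fg_1=6,8,20$.

It remains to see that every row is coisotropic for $S=0$. If $\fg_1=0$, this is \S\ref{known}. Otherwise $\fg_1$ restricts to $\fh'$ as follows.
\begin{itemize}
\item In A3 and A4, each simple ideal sees one block $T(\C^r_\alpha)$. In A8 we get $m$ independent characters. In A9 we get $T(\C^m_\alpha)+T(\C^m_\beta)$ with $\alpha,\beta$ independent.
\item In C5, C6, C8, O11 and O12, each simple ideal sees $\C^{2r}$ or $T(\C^{2r}_\alpha)$.
\item Row O13 is \eqref{so} and row O14 is \eqref{sl}. Row O15 is $T(2\otimes3)+2$; after \eqref{sl}, the character $x$ is left.
\item Row O16 is $2\otimes\C^m+2'\otimes\C^m$. Two applications of \eqref{so} leave the characters $x\pm x'$. For $m=4$ or $3$, one application leaves a block with characters $x\pm x'$ or $x$.
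\item Row O17 is $T(\C^m_x)$, and row O18 is $T(4_x)+T(4_{-x})$.
\end{itemize}
Lemma \ref{blocklemma} applies in each case, and it gives the algebra $\fs$ shown in the tables.

\subsection{Determining $S$}\label{S}
Rows A1, C1 and O1 are Table \ref{blocks}. Tests (K) and (D) give $S=0$ in rows A4, A6, A8--A10, C3, C4, C6--C8, C10, C11, O3--O5, O7, O9, O12, O15, O16, O18 and O19. Here we use that a summand costs at least $4$ for $\fsp_{2m}$ with $m\ge2$, and at least $12$ for $G_2$ and $\fso_7$. In C6 we apply (K) to $\fsp_{2b-2a}$, the stabilizer of the part of $\fg_1$ on which $\fsl_2^a$ acts. The other rows fall into six cases.

\smallskip
\emph{(a) Cartan subalgebras.} Suppose that $\fs$ maps onto a Cartan subalgebra of an ideal $\fsl_a$. By (D), the summands on which only this ideal acts have total cost at most $2a-2$. So they form a submodule of $T(\C^a)$. Any such submodule is admissible: its characters are $t_i+\alpha$, or $x$ for the module $2$. If it is nonzero, its stabilizer projects to zero in $\fsl_a$. This settles A7, O14, and O2 with $m=3$.

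\smallskip
\emph{(b) $\fsl_2^a\subset\fsp_{2a}$ with $a\geq2$.} Taking $i$ copies of $\C^{2a}$ gives each $\fsl_2$ the same block. For $i\le2$ there are no characters, and for $i\geq3$ a character is repeated. For $a=2$, the module $T(5_\alpha)$ gives the dependent characters $2\alpha,\alpha$. For $a=3$, the module $14$ costs more than $b(\fs)=12$. This settles A5, O10, O2 with $m=5$, and O11, where $\fg_1$ is one of the two copies.

In O8 we have $b(\fs)=2n$, so (D) leaves only $T(\C^n)$, which is admissible.

\smallskip
\emph{(c) Rows A2 and A3.} Treat A3 as the case $a=1$, $b=m$. Under $\fs$ we have $\C^a=\bigoplus t_i$ and $\C^b=\bigoplus t_i\oplus\C^{b-a}$.

No mixed summand occurs. In $T(\C^a\otimes\C^b)$ the weight $t_1+t_2$ is repeated, and $2\otimes3$ and $2\otimes6$ fail (D). If $\fsl_a$ acts, then case (a) and (K) show that $\fsl_b$ does not. If $\fsl_b$ acts, then by (K) it acts on one summand.

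The summand $T(\C^b)$ is admissible. The summand $T(\Sym^2)$ fails (D) if $b-a\le1$, and otherwise its restriction is not a block. Consider $T(\wedge^2)$ with $b\geq4$. For $a=1$ it restricts to $T(\wedge^2_\alpha)+T(\C^{b-1}_\beta)$ with $\alpha,\beta$ independent, so it is admissible. For $a\ge2$ it fails (Y) if $b-a\geq3$, and (D) otherwise.

For $b=6$, the summand $20$ restricts to $T(\wedge^2\C^5)$ if $a=1$, and to $T(6_\alpha)+T(4_\beta)$ with $2\alpha=t_1-t_2$ if $a=2$. Both are admissible. For $a\ge3$ it fails (D).

\smallskip
\emph{(d) Rows C2, C5 and C9.} In C2 no mixed summand occurs. For an ideal $\fsl_2$ of $\fs$, the summand $T(\C^{2a}\otimes\C^{2b})$ contains $T(3_\alpha)+T(\alpha)$, and $3\otimes\C^{2b}$ contains $\Sym^3+2$. A summand $5\otimes\C^{2r}$ has a symplectic submodule of dimension at least $10$ on which only $\fsl_2^2$ acts. All three are excluded, and $T(5)$ is excluded as in (b).

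If $a=1$, then $\Sym^3$ or $T(3)$ may occur on the first factor, and only alone. The summand $14$ needs $(a,b)=(1,3)$, by (D). It restricts to $2\otimes5+4$. After \eqref{so} the remainder is the block $T(2_{x/2})$. So $14$ is admissible, and its stabilizer maps isomorphically onto a Cartan subalgebra of $\fsp_2$. By (a) and (D), we may add exactly a submodule of $T(2)$.

There remain $i$ copies of $\C^{2a}$ together with $j$ copies of $\C^{2b}$. Each $\fsl_2$ sees $i+j$ copies of $2$, and $\fsp_{2b-2a}$ sees $j$ standard modules. If $i+j\le2$, there are no characters. Otherwise we need $a=1$, and also $j\le2$ unless $b=1$, since a character would be repeated. For $i+j=4$ two independent scalars are needed, so $i$ and $j$ are even. This gives row C2, and also O2 with $m=4$.

In C5, $V$ must be a block that contains an unscaled copy of $\C^{2m}$ and has independent characters. These are $\C^{2m}$, two copies of $\C^{2m}$, $\C^{2m}+T(\C^{2m}_\alpha)$, $4+T(5_\alpha)$ and $14+6$.

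In C9, $\fs$ lies in the stabilizer for C2, so there is no mixed summand. By (a) and (K), there is just one summand. If it belongs to the first factor, case (a) applies. For the second factor, $\C^{2m}=T(x)+\C^{2m-2}$, so $\C^{2m}$ and $T(\C^{2m})$ are admissible. So is $14=4+T(5_x)$.

\smallskip
\emph{(e) Row O2 with $m\ge6$.} The summand $T(\C^m_\alpha)$ gives the characters $2\alpha,\alpha$, so it does not occur. Write $\sigma$ for a spin or half-spin module.

For $m=6,7,8,10$, the module $T(\sigma)$ restricts to a block with independent characters. So does $\sigma$ for $m=11,12,13$; the restrictions are $T(16)$, $32$ and $32+32'$. For $m=9$ we get $T(8_\alpha)+T(8'_\alpha)$, whose characters are dependent. Of the remaining blocks of $\fso_m$, only $T(4)+T(4)$ for $m=6$ restricts to a block, and it is admissible.

\smallskip
\emph{(f) Rows O6, O13 and O17.} First let $\fs=\ft+\fso_{m-2}\subset\fso_m$, and put $u=x/2$. For $m=3,4$ case (a) applies, so let $m\geq5$. By (K) there is one summand. The summand $T(\C^m_\beta)$ gives the dependent characters $\beta\pm x,\ 2\beta$, and $T(\Sym^2\C^4)$ fails (D). For $m=9,13$ the restriction of the spin summand is not a block. In the other cases it is a block, with these characters:
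$$\begin{array}{c|cccccccc}
m&5&5&6&7&8&10&11&12\\ \hline
S&\sigma&T(\sigma_\beta)&T(\sigma_\beta)&T(\sigma_\beta)&T(\sigma_\beta)&T(\sigma_\beta)&\sigma&\sigma\\
\text{characters}&\text{none}&2u,2\beta&\text{none}&2u,2\beta&2\beta&2\beta\pm2u&2u&\text{none}
\end{array}$$
All of these are admissible. For $\fs=\fso_{m-2}$ we set $u=0$. The survivors, including the case $m=4$, are the submodules of
\begin{equation}\label{Sigma}
\Sigma_m=T(\sigma)\ \ (m=4,6,8),\qquad\Sigma_m=\sigma\ \ (m=5,12),\qquad\Sigma_m=0\ \ \text{otherwise}.
\end{equation}
This settles O6. It settles O17 too, because the factor $\fsl_2$ acts trivially there by (K).

In O13 the summands on which only $\fsl_2$ acts form a submodule of $T(2)$. If it is nonzero, it reduces $\fs$ to $\fso_{m-2}$. It remains to consider mixed summands. For $m=3,\dots,9$ we have $b(\fs)=2,4,6,10,14,20,26$. So (D) leaves only $2\otimes\C^m$ and, for $m=8$, $2\otimes\sigma$. The first contains a trivial $\fs$-module and fails (Z). The second restricts to
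\begin{equation}\label{triality}
2\otimes\sigma=T(4_{3u})+T(4_{-u}),
\end{equation}
which has the single character $2x$. It is therefore admissible, with stabilizer $\fsl_2\subset\fso_8$. By (K) and (D), nothing can be added to it.

This proves Theorem \ref{main}(1) for the classical types.

\section{Exceptional types}\label{exceptional}
\subsection{Determining $\iota$}
Since $\dim\fg^e=\dim\fl+\dim\fg_1$, formula \eqref{c} with $S=0$ gives the necessary condition
$$\dim\fg^e\le2\dim\fq+\rk\fg .$$
Both sides can be read from \cite[\S13.1]{C}. The inequality holds for the orbits of Table \ref{tE} and for exactly five others. These are listed below with their pairs $([\fl,\fl],\fq)$:
\begin{gather*}
A_2\subset E_6:\ (A_5,2A_2),\qquad A_2\subset E_7:\ (D_6,A_5),\qquad A_2\subset E_8:\ (E_7,E_6),\\
(A_3+A_1)''\subset E_7:\ (D_5,B_3),\qquad D_5\subset E_8:\ (D_5,B_3).
\end{gather*}
None of these five pairs is spherical.

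\subsection{Determining $H$}
For $\iota=1$ we have Kr\"amer's list. For the other orbits with $\fg_1=0$, the pair $(\fl,\fq)$ is spherical, and by \S\ref{known} no proper subalgebra of $\fq$ is spherical.

Let $\fg_1\neq0$ and $\fh=\fq$. If $\fq=[\fl,\fl]$, then $\fg_1$ is a block without characters. The other cases are the following.
{\small
$$\begin{array}{|l|l|l|l|}\hline
\text{orbit}&\fh'&\fg_1|_{\fh'}&\text{stabilizer}\\ \hline
F_4:\ \tilde A_1&\fsp_4&4+4&\fsl_2\\
F_4:\ B_2&\fsl_2&2+2&0\\
E_6:\ 2A_1&\fsl_4+\ft&T(4_x)+T(4_{-x})&\fsl_2\\
E_6:\ A_3&\fsl_2^2+\ft&T(2_x)+T(2'_x)&\ft\\
E_7:\ 2A_1&\fso_8+\fsl_2&8\otimes2+8'\otimes2&\fsl_2\\
E_7:\ A_3&\fsl_4+\fsl_2&T(4\otimes2)&\fsl_2+\ft\\
E_8:\ 2A_1&\fso_{12}&32+32'&\fsl_2^2\\
E_8:\ A_3&\fso_{10}&T(16)&\fsl_4\\ \hline
\end{array}$$}
All are multiplicity-free. For the two rows in $E_7$, use \eqref{so} with \eqref{triality}, and \eqref{sl}. For the others, use Lemma \ref{blocklemma}.

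\begin{rmk}
The last two orbits are discarded in \cite[\S4]{TWZ}, on the ground that $\fg_1$ needs an extra scalar action. It does not, as the blocks $32+32'$ and $T(16)$ have no characters. As a check, the two Hamiltonian spaces have dimensions $248=b(E_8)-b(\fsl_2^2)$ and $238=b(E_8)-b(\fsl_4)$, as Lemma \ref{corank} requires.
\end{rmk}

Now let $\fh=\fk+\ft_0$ be a proper subalgebra of $\fq$ that is spherical in $\fl$. Kr\"amer's list shows that $\dim\fg_1\le b(\fh')$ holds in only five cases:
$$\fgl_5\ \ (A_1\subset E_6),\qquad D_5+\ft\ \text{ and }\ B_5\ \ (A_1\subset E_7),\qquad B_4+\ft\ \ (2A_1\subset E_7),\qquad B_3+\ft\ \ (A_3\subset E_7).$$
For $\fgl_5$, the $\fh'$-module $\fg_1$ contains the orthogonal module $6$ of $\fgl_4$. For $D_5+\ft$ and $B_4+\ft$ it contains the orthogonal module $8$ of $\fso_8$. For $B_3+\ft$ it is $T(4)+T(4)$, untwisted. These four fail (Z). For $B_5$ we get the block $T(16)$ of $\fso_{10}$, so this case is coisotropic.

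\subsection{Determining $S$}
If $\fq=[\fl,\fl]=\fh$, then $V$ must be a block containing $\fg_1$, and $S$ is read from Table \ref{blocks}. Case (a) of \S\ref{S} applies to $D_4\subset E_6$ and to the factor $A_1$ for $A_3\subset E_7$. Case (b) applies to $D_4\subset E_7$.

For $A_2\subset G_2$ we have $b(\fs)=4$, so only $T(3)$ is possible. It restricts to $T(2_\alpha)+T(\alpha)$ and is admissible.

For $B_4\subset F_4$, test (D) leaves $T(9_\alpha)$. Since $9=8+1$ under $\fs$, its characters are $2\alpha,\alpha$. For $D_5+\ft\subset E_6$, test (D) leaves $T(10_\alpha)$. Since $10=T(4_\gamma)+T(\delta)$ under $\fs$, its characters are $2\alpha$ and $\alpha\pm\delta$. Both lists are dependent.

In all remaining cases, each simple ideal of $\fk$ either receives the zero projection of $\fs$ or has no summand of cost at most $b(\fs)$. So it acts trivially on $S$. This completes the proof of Theorem \ref{main}(1).

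\begin{proof}[Proof of Corollary \ref{general}]
Project a coisotropic quadruple to a simple ideal of $\fg$, and replace $S$ by $0$. The image of $\fh$ is spherical in the image of $\fl$, and its generic stabilizer contains the image of $\fh'$. By Proposition \ref{criterion}, the projected quadruple is coisotropic. For the converse, take the product of the rows with $S=0$.
\end{proof}

\section{The generic stabilizer and the anomaly}\label{conn}
\subsection{Connectedness}
Let $\Gamma^\sharp$ be the generic stabilizer in $H^\sharp$.

\begin{lemma}
A coisotropic type is that of a hyperspherical quadruple if and only if $\Gamma^\sharp$ is connected.
\end{lemma}
\begin{proof}
One direction follows from \S\ref{saturation}. For the other, let $\Delta$ be hyperspherical. Let $\bar H$ and $\bar\Gamma$ be the images of $H^0$ and $\Gamma$ in $G_{\rm ad}\times\Sp(S)$. Form $H^\sharp$ using all of $S$; the $\fk$-trivial summands add factors $\GL_1$ acting on $T(\C)$, which do not change $\Gamma^\sharp$.

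The quotient $H^\sharp/\bar H$ is a torus, say of dimension $d$. Applying \eqref{c} to both groups gives $b(\operatorname{Lie}\Gamma^\sharp)-b(\operatorname{Lie}\bar\Gamma)=2d$. So $\bar\Gamma=\Gamma^\sharp\cap\bar H$ has codimension $d$ in $\Gamma^\sharp$. Hence $\Gamma^\sharp$ is an extension of the torus $H^\sharp/\bar H$ by the connected group $\bar\Gamma$.
\end{proof}

Cover $H^\sharp$ by a product $\tilde H$ of a simply connected group and a torus, and let $\tilde\Gamma$ be the generic stabilizer in $\tilde H$. A central element of $\tilde H$ that lies in $\tilde\Gamma$ acts trivially on $N$. It then acts trivially on $\fg^e$, and so on $\fg$. Therefore \emph{$\Gamma^\sharp$ is connected exactly when every component of $\tilde\Gamma$ contains a central element of $\tilde H$}.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Consider first rows A6, C4, O7, C7 with $n\geq3$, the orbit $B_3\subset F_4$, and the exceptional rows marked $\dagger$ with $\iota=1$. Up to trivial summands, $N$ is the isotropy module of a symmetric pair. In each case there are restricted roots $\beta,\beta'$ of multiplicity one with $\langle\beta',\beta^\vee\rangle=-1$. The element $\beta^\vee(-1)$ lies in $\Gamma^\sharp$. The character $\beta'$ takes the values $\pm1$ on $\Gamma^\sharp$, and it equals $-1$ on this element. So $\Gamma^\sharp$ is disconnected.

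If $V$ contains $\Sym^3$ or $T(\Sym^2)$, the stabilizer has a finite nontrivial image in the adjoint group of the ideal that acts on it. So it is again disconnected.

In all other cases we compute $\tilde\Gamma$ one summand of $N$ at a time. The summands of $\fl/\fh$ are blocks, or modules from the following list, whose generic stabilizers are connected:
\begin{itemize}
\item adjoint modules, and vector modules of $\Spin_m$;
\item $\wedge^2_0$ of $\Sp_{2m}$, $\C^{2a}\otimes\C^{2b}$ of $\Sp_{2a}\times\Sp_{2b}$, and $T(\C^a\otimes\C^b)$ of $\GL_a\times\GL_b$;
\item $7$ of $G_2$, $8$ of $\Spin_7$, $16$ of $\Spin_9$, and $26$ of $F_4$.
\end{itemize}
The stabilizers in \eqref{so} and \eqref{sl}, and those of the remaining blocks, are connected as well. By Lemma \ref{blocklemma}, components can therefore arise only from the joint kernel of the characters. In the lists of characters found in Sections \ref{classical} and \ref{exceptional}, and those coming from $\fl/\fh$, this kernel is disconnected only in the following ways. Each element named below is to be multiplied by a suitable element of the central torus.

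(i) \emph{The characters $\frac n2\alpha$, $3\alpha$ and $t_i+\alpha$.} The components are represented by the center of $\SL_n$, $E_6$ or $\SL_a$. In rows A2 and A3 the center of $\SL_{b-a}$ lies in a central torus of the stabilizer for $S=0$, so it contributes no component.

(ii) \emph{The characters $\alpha\pm\beta$, $x\pm\alpha$, $2x$ or $2\alpha$ attached to symplectic groups}, in Type $C$, in the rows with $\fk=\fsl_2$, and for $A_1\subset F_4$. The extra component requires an element acting by $-1$ on the standard modules. The only central candidate is $-1$ in the symplectic factors. It lies in $\tilde\Gamma$ unless $V$ contains $14$, on which it acts by $-1$ and no scalar can correct this. This gives (c).

(iii) \emph{The characters attached to spin modules}, including those in \S\ref{S}(f) and those of O2 with $m=3,4,6$. The components are represented by the center of the spin group. For O13 with $m=10$, this center is combined with that of $\SL_2$.

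(iv) \emph{The characters attached to a vector module $\C^m$.} These are $2\alpha$ for $T(\C^m_\alpha)$, $x\pm x'$ in O16, $x\pm\alpha$ in O13, and $2x$ in \eqref{triality}. The extra component contains a central element only if the center of $\Spin_m$ contains an element acting by $-1$ on $\C^m$. For odd $m$ there is none. This gives (d), the odd orthogonal case of (b), and the marks in O6, O16 and O17.

For even $m$ there are two such elements. An unscaled half-spin summand occurs only when $4\mid m$, and then one of the two has the required sign on it. In O14 and O18, and for $2A_1\subset E_6$ and $2A_1,A_3\subset E_7$, the center of $\Spin_7$ or $\Spin_9$ plays the same role.

(v) \emph{The character $2\alpha$ of $T(7_\alpha)$.} The group $G_2$ has trivial center, so the extra component remains.

The cases with disconnected $\Gamma^\sharp$ are thus exactly (a)--(d).
\end{proof}

\subsection{The anomaly}
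Let $H$ be connected, with maximal torus $T_H$. Let $\theta$ be the sum of one weight from each pair $\pm\chi$ of weights of $V$. Then $c_2(V)\equiv\theta^2\pmod 2$, and $\Delta$ is anomaly-free if and only if $\theta\in X^*(H)+2X^*(T_H)$ \cite[\S5.1]{BSV}.

In particular, $\langle\theta,\alpha^\vee\rangle$ must be even for a long root $\alpha$ of each ideal $\fsp_{2a}$, $a\ge1$. We call this the \emph{parity condition}. A standard module or $14$ contributes an odd number, a module $\C^{2a}\otimes U$ contributes $\dim U$, and $T(U)$ contributes an even number.

\begin{proof}[Proof of the first part of Theorem \ref{ten}]
Delete from Tables \ref{tA}--\ref{tE} the types excluded by Theorem \ref{main}(2) and those that violate the parity condition. Compare the rest with the tables of \cite{TWZ}, read up to outer automorphisms and with evident misprints corrected. The two lists agree, except for these entries of ours:
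\begin{itemize}
\item $S=T(3)$ for $A_2\subset G_2$, and $S=2\otimes\sigma$ in O13;
\item in $E_7$, the orbit $A_1$ with $(\fk,S)=(D_6,32')$, $(D_6,T(12))$ or $(B_5,0)$, the orbit $2A_1$, and the orbit $A_3$ with $S=0$ or $T(2)$;
\item in $E_8$, the orbits $2A_1$ and $A_3$.
\end{itemize}
These are the ten types of Table \ref{tnew}. Each group $H$ in that table is $H^\sharp$, so each quadruple is hyperspherical.

A summand $T(U)$ contributes the character $\det U$ to $\theta$. The other summands contribute $8\chi$ or $16\chi$, where $\chi$ is a weight of the standard module of $\SL_2$ or of the vector module of a spin group. Since $4\chi$ lies in the root lattice, all ten quadruples are anomaly-free.
\end{proof}

The first of the ten is a cotangent bundle, so it also falls under the classification in \cite{KVS}.

\section{The dual}\label{dual}
\begin{proof}[Proof of the second part of Theorem \ref{ten}]
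We use the numbering of Table \ref{tnew}. The pairs shown there obey (R1) and (R2). We check that no other type does. Note that $[\Gamma,\Gamma]$ depends only on the type, up to isogeny.

In $G_2$, No.~1 is the only hyperspherical type with $\iota=1$ and toral stabilizer. In $E_8$, each of the orbits $2A_1$ and $A_3$ carries a single type.

For No.~2, the rules give $\hat\iota=(2^2,1^8)$ and $\rk\hat H=5$, so the dual lies in row O13. As $\hat G$ is semisimple, there are no scalars, and $\hat S$ is $0$, $2$ or $2\otimes\sigma$. The stabilizers have ranks $4$, $3$ and $1$, and (R2) requires rank $1$.

In $E_7$, the anomaly-free types with $\iota=A_1$, $2A_1$ or $A_3$ are Nos.~3--8 and $(D_6,A_1,0)$. The last has stabilizer $\SL_6$. So (R1) matches No.~3 with No.~4, and Nos.~5, 7 with Nos.~6, 8. The types of Nos.~7 and 8 need a scalar, so they do not occur for semisimple $G$. Hence No.~5 is matched with No.~6.

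The dual of No.~7 has a stabilizer of rank $1$, whereas in the type of No.~6 the stabilizer has rank at least $2$. The dual of No.~8 has $\rk\hat H=7$, which is too large for $\fk=B_5$. So No.~7 is matched with No.~8.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The quadruple $\Delta$ is in row O4. It has $V=0$, so it is anomaly-free. Its generic stabilizer is that of $G_2$ on $7+7$, which is $\SL_2$. Thus $L_\Delta$ has semisimple rank one. Rule (R1) then says that $\hat\iota$ is the minimal orbit $(2^2,1^m)$, where $m=2n-4\equiv2\pmod4$.

Let $(\mathrm{PSO}_{2n},\hat H,\hat\iota,\hat S)$ be coisotropic. Since $m\geq6$ and $m\ne7,8$, it lies in row O13. Hence
$$\hat H^0=(\SL_2\times\SO_m)/\langle(-1,-1)\rangle .$$
Neither the module $2$ nor a half-spin module is a representation of this group, and (Z) excludes trivial summands. So $\hat S=0$ and $\hat V=2\otimes\C^m$.

Let $\lambda$ be the cocharacter of $\hat H^0$ with weights $\pm\frac12$ on both $2$ and $\C^m$. On $\hat V$ it has the weights $1$ and $-1$, each $m/2$ times, and its other weights are $0$. So $\lambda^*c_2(\hat V)$ is $-m/2$ times a generator of $H^4(B\GL_1,\mathbb Z)$, and $m/2$ is odd.

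On the other hand, $\hat H^0$ is semisimple, so $H^2(B\hat H^0,\mathbb Z)=0$. Therefore $\lambda^*\beta=0$ for every $\beta\in H^2(B\hat H,\mathbb Z)$. The quadruple is not anomaly-free.
\end{proof}

\begin{rmk}
The quadruple found in this proof is hyperspherical and satisfies the parity condition. It has the type that \cite{TWZ} pairs with $\Delta$, so the failure cannot be seen at the level of types. This particular obstruction disappears if the anomaly is tested only on the simply connected cover of $[H^0,H^0]$. We do not prove that this change is enough to give a bijection.
\end{rmk}

\section{Tables}\label{tables}
In Tables \ref{tA}--\ref{tE}, the last column lists modules $S$, separated by semicolons. Their symplectic submodules are also allowed, and trivial summands are ignored. We write $\fk$ for the derived algebra, so that $\fso_2$ and $\fsl_1$ count as $0$. A dash means that $\fs$ is not used. In Table \ref{tC}, a prime marks a module of the second factor. The module $\Sigma_m$ is defined in \eqref{Sigma}. Some types appear twice in small rank.

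{\small
\begin{longtable}{|l|l|l|l|p{5.4cm}|}
\caption{Type $A$: $\fsl_n$, with $k\ge1$}\label{tA}\\ \hline
&$\iota$&$\fk$&$\fs$&$S$\\ \hline
A1&$1$&$\fsl_n$&$\fk$&any block\\
A2&$1$&$\fsl_a+\fsl_b$, $2\le a\le b$&$\ft^{a-1}+\fgl_{b-a}$&$T(\C^a)$; $T(\C^b)$; $20$ if $(a,b)=(2,6)$\\
A3&$(k,1^m)$&$\fsl_m$, $m\geq0$&$\fgl_{m-1}$&$T(\C^m)$; $T(\wedge^2)$; $20$ if $m=6$\\
A4&$(k,1^{2m})$&$\fsp_{2m}$, $m\ge2$&$\ft$&$0$\\
A5&$1$&$\fsp_{2m}$, $n=2m\geq4$&$\fsl_2^m$&$T(\C^{2m})$\\
A6 $\dagger$&$1$&$\fso_n$, $n\ge3$&$0$&$0$\\
A7&$(2^m)$&$\fsl_m$&$\ft^{m-1}$&$T(\C^m)$\\
A8&$(2^m,1)$&$\fsl_m$&$0$&$0$\\
A9&$(2^2,1^m)$&$\fsl_2+\fsl_m$, $m\geq2$&$\fgl_{m-2}$&$0$\\
A10&$(3^2)$&$\fsl_2$&$0$&$0$\\ \hline
\end{longtable}

\begin{longtable}{|l|l|l|l|p{5.2cm}|}
\caption{Type $C$: $\fsp_{2n}$, with $k\geq1$ and $1\le a\le b$}\label{tC}\\ \hline
&$\iota$&$\fk$&$\fs$&$S$\\ \hline
C1&$1$&$\fsp_{2n}$&$\fk$&any block\\
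C2&$1$&$\fsp_{2a}+\fsp_{2b}$&$\fsl_2^a+\fsp_{2b-2a}$&$T(\C^{2a})$; $T(\C^{2b\,\prime})$; $\C^{2a}+\C^{2b\,\prime}$.\newline If $a=1$: $T(2)+T(2)$; $T(2)+T(\C^{2b\,\prime})$; $\Sym^3$; $T(3)$.\newline If $(a,b)=(1,3)$: $T(2)+14'$\\
C3&$1$&$\fsp_{2n-2}$&$\fsp_{2n-4}$&$0$\\
C4 $\dagger$&$1$&$\fsl_n$&$0$&$0$\\
C5&$(2k,1^{2m})$&$\fsp_{2m}$, $m\geq0$&--&$T(\C^{2m})$; $T(5)$ if $m=2$; $14$ if $m=3$\\
C6&$(2k,1^{2a+2b})$&$\fsp_{2a}+\fsp_{2b}$&--&$0$\\
C7&$(2^n)$&$\fso_n$ ($\dagger$ if $n\ge3$)&$0$&$0$\\
C8&$(2^2,1^{2m})$&$\fsp_{2m}$, $m\geq1$&$\fsp_{2m-2}$&$0$\\
C9&$(3^2,1^{2m})$&$\fsp_2+\fsp_{2m}$, $m\ge0$&$\ft+\fsp_{2m-2}$&$T(2)$; $T(\C^{2m\,\prime})$; $14'$ if $m=3$\\
C10&$(5^2,1^{2m})$&$\fsp_2+\fsp_{2m}$, $m\geq0$&$\fsp_{2m-2}$&$0$\\
C11&$(3^4)$&$\fsp_4$&$0$&$0$\\ \hline
\end{longtable}

\begin{longtable}{|l|l|p{3.4cm}|l|p{5.2cm}|}
\caption{Types $B$ and $D$: $\fso_N$, with $N\ge7$ and $p\geq1$ odd}\label{tO}\\ \hline
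&$\iota$&$\fk$&$\fs$&$S$\\ \hline
O1&$1$&$\fso_N$&$\fk$&any block\\
O2&$(p,1^m)$&$\fso_m$, $m\geq0$&$\fso_{m-1}$&$T(\sigma)$ if $m=3,5,7,8,10$;\newline $T(\sigma)+T(\sigma)$ if $m=6$;\newline $\sigma$ if $m=11,12,13$;\newline as C2 with $a=b=1$ if $m=4$\\
O3&$(p,1^{2m})$&$\fsl_m$, $m\geq2$&$0$&$0$\\
O4&$(p,1^7)$&$G_2$&$\fsl_2$&$0$\\
O5&$(p,1^8)$&$\fspin_7$&$\fsl_3$&$0$\\
O6&$1$&$\fso_m$, $N=m+2$\newline($\dagger$ if $m$ is odd)&$\fso_{m-2}$&$\Sigma_m$\\
O7 $\dagger$&$1$&$\fso_a+\fso_b$, $3\le a\le b$&$\fso_{b-a}$&$0$\\
O8&$1$&$\fsl_n$, $N=2n$&$\fsl_2^{[n/2]}$ ($+\ft$, $n$ odd)&$T(\C^n)$\\
O9&$1$&$G_2$ ($N=7$);\newline $\fspin_7$ ($N=10$)&$\fsl_3$; $\fsl_2$&$0$\\
O10&$(2^{2a})$&$\fsp_{2a}$&$\fsl_2^a$&$T(\C^{2a})$\\
O11&$(2^{2a},1)$&$\fsp_{2a}$&--&$\C^{2a}$\\
O12&$(2^{2a},1^2)$; $(p,2^{2a})$&$\fsp_{2a}$ ($p\geq3$)&$\ft$; $0$&$0$\\
O13&$(2^2,1^m)$&$\fsl_2+\fso_m$&$\ft+\fso_{m-2}$&$T(2)+\Sigma_m$;\newline $T(\sigma)$ if $m=3,5,7,10$;\newline $T(\sigma^+)+T(\sigma^-)$ if $m=4$;\newline $2\otimes\sigma$ if $m=8$; $\sigma$ if $m=11$\\
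O14&$(2^2,1^8)$&$\fsl_2+\fspin_7$&$\ft+\fsl_2$&$T(2)$\\
O15&$(2^2,1^7)$&$\fsl_2+G_2$&$0$&$0$\\
O16&$(2^4,1^m)$&$\fsp_4+\fso_m$, $m\geq3$\newline($\dagger$ if $m\ge5$ is odd)&$\fso_{m-4}$&$0$\\
O17&$(4^2,1^m)$&$\fsl_2+\fso_m$, $m\geq1$\newline($\dagger$ if $m\ge3$ is odd)&$\fso_{m-2}$&$\Sigma_m$\\
O18&$(4^2,1^8)$&$\fsl_2+\fspin_7$&$\fsl_2$&$0$\\
O19&$(6^2)$&$\fsl_2$&$0$&$0$\\ \hline
\end{longtable}

\begin{longtable}{|l|l|l|l|l|l|l|}
\caption{Exceptional types. Each group also has the regular orbit, with $\fh=0$ and $S=0$.}\label{tE}\\ \hline
$\fg$&$\iota$&$[\fl,\fl]$&$\fg_1$&$\fk+\ft_0$&$\fs$&$S$\\ \hline
$G_2$&$1$&$G_2$&$0$&$G_2$&$G_2$&$T(7)$\\
&$1$&$G_2$&$0$&$A_2$&$A_1$&$T(3)$\\
&$1$&$G_2$&$0$&$2A_1\dagger$&$0$&$0$\\
&$A_1$&$A_1$&$\Sym^3$&$A_1\dagger$&$0$&$0$\\
&$\tilde A_1$&$A_1$&$2$&$A_1$&--&$T(2)$\\ \hline
$F_4$&$1$&$F_4$&$0$&$F_4$; $B_4$; $C_3A_1\dagger$&$F_4$; $B_3$; $0$&$0$\\
&$A_1$&$C_3$&$14$&$C_3$&$A_2$&$T(6)$\\
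&$\tilde A_1$&$B_3$&$T(4)$&$A_3$&$A_1$&$0$\\
&$\tilde A_2$&$B_3$&$0$&$G_2$&$A_2$&$0$\\
&$B_2$&$B_2$&$2+2'$&$2A_1$&$0$&$0$\\
&$B_3$&$A_2$&$0$&$\fso_3\dagger$&$0$&$0$\\
&$C_3$&$A_1$&$2+2$&$A_1$&$0$&$0$\\ \hline
$E_6$&$1$&$E_6$&$0$&$E_6$&$E_6$&$T(27)$\\
&$1$&$E_6$&$0$&$F_4$; $D_5+\ft$; $A_5A_1\dagger$; $C_4\dagger$&$D_4$; $A_3+\ft$; $\ft^2$; $0$&$0$\\
&$A_1$&$A_5$&$20$&$A_5$&$2A_2$&$T(6)$\\
&$2A_1$&$D_4$&$T(8_x)$&$B_3+\ft$&$A_1$&$0$\\
&$2A_2$&$D_4$&$0$&$G_2$&$A_1$&$0$\\
&$A_3$&$A_3$&$T(4_x)$&$C_2+\ft$&$\ft$&$0$\\
&$D_4$&$2A_2$&$0$&$A_2$&$\ft^2$&$T(3)$\\ \hline
$E_7$&$1$&$E_7$&$0$&$E_7$&$E_7$&$56$\\
&$1$&$E_7$&$0$&$E_6+\ft$; $D_6A_1\dagger$; $A_7\dagger$&$D_4$; $3A_1$; $0$&$0$\\
&$A_1$&$D_6$&$32$&$D_6$&$A_5$&$32'$; $T(12)$\\
&$A_1$&$D_6$&$32$&$B_5$&$A_3$&$0$\\
&$2A_1$&$D_5A_1$&$16\otimes2$&$B_4A_1$&$A_1$&$0$\\
&$(3A_1)''$&$E_6$&$0$&$F_4$&$D_4$&$0$\\
&$A_3$&$D_4A_1$&$8\otimes2$&$B_3A_1$&$A_1+\ft$&$T(2)$\\
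&$D_4$&$A_5$&$0$&$C_3$&$3A_1$&$T(6)$\\
&$A_5''$&$D_4$&$0$&$G_2$&$A_1$&$0$\\
&$E_6$&$3A_1$&$0$&$A_1$&$0$&$0$\\ \hline
$E_8$&$1$&$E_8$&$0$&$E_8$; $E_7A_1\dagger$; $D_8\dagger$&$E_8$; $D_4$; $0$&$0$\\
&$A_1$&$E_7$&$56$&$E_7$&$E_6$&$0$\\
&$2A_1$&$D_7$&$64$&$B_6$&$2A_1$&$0$\\
&$A_3$&$D_6$&$32$&$B_5$&$A_3$&$0$\\
&$D_4$&$E_6$&$0$&$F_4$&$D_4$&$0$\\
&$E_6$&$D_4$&$0$&$G_2$&$A_1$&$0$\\ \hline
\end{longtable}

\begin{longtable}{|c|l|l|l|l|l|c|}
\caption{The ten new anomaly-free hyperspherical quadruples. Here $GE_7=(E_7^{\rm sc}\times\GL_1)/\mu_2$, and $\GL_1$ scales $U$ in $T(U)$.}\label{tnew}\\ \hline
No.&$G$&$H$&$\iota$&$S$&$\operatorname{Lie}\Gamma$&dual\\ \hline
1&$G_2\times\GL_1$&$\SL_3\times\GL_1$&$1$&$T(3)$&$0$&1\\
2&$\mathrm{HSpin}_{12}$&$(\SL_2\times\Spin_8)/\mu_2$&$(2^2,1^8)$&$2\otimes\sigma$&$A_1$&2\\
3&$E_7^{\rm sc}$&$\Spin_{12}$&$A_1$&$32'$&$2A_1$&4\\
4&$E_7^{\rm ad}$&$(\Spin_9\times\SL_2)/\mu_2$&$2A_1$&$0$&$A_1$&3\\
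5&$E_7^{\rm sc}$&$\Spin_{11}$&$A_1$&$0$&$A_3$&6\\
6&$E_7^{\rm ad}$&$(\Spin_7\times\SL_2)/\mu_2$&$A_3$&$0$&$A_1+\ft$&5\\
7&$GE_7$&$(\Spin_{12}\times\GL_1)/\mu_2$&$A_1$&$T(12)$&$A_3$&8\\
8&$GE_7$&$(\Spin_7\times\SL_2\times\GL_1)/\mu_2$&$A_3$&$T(2)$&$A_1$&7\\
9&$E_8$&$\Spin_{13}$&$2A_1$&$0$&$2A_1$&9\\
10&$E_8$&$\Spin_{11}$&$A_3$&$0$&$A_3$&10\\ \hline
\end{longtable}}

\end{document}
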